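\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\spin}{\mathrm{spin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Large gaps in modular invariant spectra of free bosons}
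\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random Narain lattice of large central charge $c$ has spectral gap about $c/(2\pi e)\approx c/17.08$. We show that the spinning modular bootstrap cannot prove this value to be asymptotically optimal. For every large $c$ we construct a non-negative spectrum with integral spins and a unique vacuum which is exactly invariant under the full modular group and has gap $c/11.9$. We obtain it by deleting the low-lying part of an Eisenstein series and restoring modularity through a $\dbar$-equation in two complex variables. The size of the correction is controlled by an explicit plurisubharmonic function.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Modularity and positivity of theta series give the standard way to bound the length of the shortest vector in a unimodular lattice. Let $L\subset\R^c\times\R^c$ be a \emph{Narain lattice}, that is, an even unimodular lattice for the form $|u|^2-|u'|^2$. To $(u,u')\in L$ one attaches the weights $h:=|u|^2/2$ and $h':=|u'|^2/2$, the \emph{spin} $h-h'\in\Z$, and the \emph{dimension} $h+h'$. The \emph{gap} of $L$ is the least dimension of a non-zero vector. With $e(t):=e^{2\pi it}$ and $\tau=x+iy$, the function
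\begin{equation}\label{theta}
y^{c/2}\sum_{(u,u')\in L}e\left(h\tau-h'\overline\tau\right)
\end{equation}
is invariant under $\Gamma:=\PSL_2(\Z)$. Up to a factor independent of $L$, it is the partition function of $c$ free bosons.

Afkhami-Jeddi, Cohn, Hartman, and Tajdini \cite{ACHT} deduced from Siegel's mean value theorem that there are Narain lattices with gap at least $(1+o(1))c/(2\pi e)$. For upper bounds they used the \emph{spinning modular bootstrap}. In the form given in Section 3.2 of \cite{ACHT}, it bounds every gap by the infimum $\Delta_{\spin}(c)$ of those $g>0$ for which there is a real Schwartz function $f$ on $\R^c\times\R^c$ with
\begin{equation}\label{aux}
\widehat f=-f,\qquad f(0,0)>0,\qquad f(u,u')\ge0\ \text{ if }\ h-h'\in\Z\ \text{ and }\ h+h'\ge g.
\end{equation}
If the sign condition is imposed for all real spins, one obtains a linear programming bound for sphere packings in $\R^{2c}$, of the kind introduced by Cohn and Elkies \cite{CE,HMR}. The recent determination of its asymptotics \cite{OAI} gives
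\begin{equation}\label{known}
\frac1{2\pi e}\le\liminf_{c\to\infty}\frac{\Delta_{\spin}(c)}c\le\limsup_{c\to\infty}\frac{\Delta_{\spin}(c)}c\le\frac1{\pi^2}.
\end{equation}
The computations in \cite{ACHT}, which reach $c=15$, show that the integrality of spin does improve the bound. This leaves open whether it closes the interval \eqref{known}, that is, whether invariance under the full modular group forces random Narain lattices to be asymptotically optimal. See \cite{Per} for a recent discussion of the distance between the typical gap and the known upper bounds.

We answer this question in the negative. Let $\calS:=\{(h,h')\in\R^2:h-h'\in\Z\}$, with the measure
$\int_\calS f:=\sum_{j\in\Z}\int_\R f(h,h-j)\,dh$.
A \emph{modular density of central charge $c$} is a measurable function $\mu\ge0$ on $\calS$, of polynomial growth and supported in $h,h'\ge0$, such that
\begin{equation}\label{moddens}
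y^{c/2}\left(1+\int_\calS\mu(h,h')\,e\left(h\tau-h'\overline\tau\right)\right)
\end{equation}
is $\Gamma$-invariant. The basic example is Siegel's density $\rho$, the average over all Narain lattices, which is recalled in \eqref{rho}.

\begin{theorem}\label{main}
There is an $\varepsilon>0$ such that, for every sufficiently large $c$, some modular density $\mu$ of central charge $c$ satisfies
\[
\mu=0\quad\text{for }h+h'\le\frac c{11.9},\qquad\qquad |\mu-\rho|\le e^{-\varepsilon c}\rho\quad\text{for }h+h'\ge\frac c{11.9}+1 .
\]
\end{theorem}

As an application, we raise the lower end of \eqref{known}.

\begin{corollary}\label{cor}
For every sufficiently large integer $c$ we have $\Delta_{\spin}(c)\ge c/11.9$.
\end{corollary}

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item The packing density of a Narain lattice is proportional to the $c$-th power of its gap. The density bound supplied by the spinning bootstrap therefore exceeds Siegel's lower bound by a factor of at least $1.43^c$.
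\item The slope is larger than $1/12$. In contrast, an even unimodular positive definite lattice of rank $2c$ has gap at most $c/12+1$, because of the modularity of its theta series. So integral spins are asymptotically a weaker constraint than integral dimensions.
\item We do not determine the exact slope of $\Delta_{\spin}(c)$, which is now confined between $1/11.9$ and $1/\pi^2\approx1/9.87$. Our spectra are continuous, which is all that Corollary \ref{cor} needs. We make no claim about integer multiplicities or about the existence of lattices with such gaps.
\end{enumerate}
\end{remarks}

Theorem \ref{main} follows from a criterion in which $c$ does not appear. We regard $\tau$ and $\overline\tau$ as independent variables, and in Definition \ref{barrier} we introduce \emph{barriers of height $Y_0$}. These are $\Gamma$-invariant functions of the two variables which are plurisubharmonic up to a fixed term and have a prescribed shape above height $Y_0$ in the cusp.

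\begin{theorem}\label{criterion}
Suppose that a barrier of height $Y_0>1$ exists, and let $0<\kappa<1/(2\pi Y_0)$. Then Theorem \ref{main} holds with $c/11.9$ replaced by $\kappa c$.
\end{theorem}

\begin{theorem}\label{exists}
There is a barrier of height $1.89$.
\end{theorem}

Since $2\pi\cdot1.89<11.88$, these two results imply Theorem \ref{main}.

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item Limiting a linear programming bound by a positive measure is a familiar use of duality. Without spin, it was done by Torquato and Stillinger \cite{TS}, whose exponent corresponds to the slope $1/(4\pi)$, and by Cohn and Triantafillou \cite{CT} in fixed dimensions. With spin, Dymarsky and Kalloor \cite{DK} found modular spectra that come from no Narain lattice, and Mehra \cite{Me} gave dual measures at particular central charges. We know of no earlier improvement of the asymptotic slope $1/(2\pi e)$.
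\item For Virasoro characters, where the density of states grows exponentially, Chang, Liu, and Ma \cite{CLM} construct modular spectra with large gaps, and even with integer multiplicities, by a recursive procedure.
\item Our analytic tool is the $L^2$-estimate of H\"ormander \cite{Ho} in Demailly's form \cite{De}. The device of forcing the solution to vanish by means of the weight goes back to H\"ormander and to Bombieri \cite{Bo}.
\end{enumerate}
\end{remarks}

Section \ref{prelim} collects what we need about Eisenstein series, heights at the cusps, and the $\dbar$-equation. We prove Theorem \ref{exists} in Section \ref{sec:barrier} and Theorem \ref{criterion} in Section \ref{sec:complete}. Corollary \ref{cor} is deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{prelim}

Throughout, $k:=c/2$ and $X:=\HH\times\HH^-$ is the product of the upper and the lower half-plane. The group $\Gamma$ acts diagonally on $X$, and $\Gamma_\infty$ is its subgroup of translations. We write points of $X$ as $(\tau,\tau')=(x+iy,\,x'-iy')$ with $y,y'>0$, so that
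\[
|e(h\tau-h'\tau')|=e^{-2\pi(hy+h'y')}.
\]
We abbreviate plurisubharmonic to \emph{psh}.

\subsection{Siegel's density}
For $c\ge4$ and $h,h'>0$ put
\begin{equation}\label{rho}
\rho(h,h'):=\frac{(2\pi)^{2k}}{\Gamma(k)^2}\,\mathfrak s(h-h')\,(hh')^{k-1},\qquad
\mathfrak s(j):=\sum_{q\ge1}q^{-2k}\sum_{p\in(\Z/q\Z)^\times}e\left(\frac{jp}q\right),
\end{equation}
and put $\rho:=0$ on the rest of $\calS$. For $\mu=\rho$, the function \eqref{moddens} is the Eisenstein series $\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\Im(\gamma\tau)^k$. This is the classical Fourier expansion; see Theorem 4.1 and Section 5 of \cite{ACHT}. The term $q=1$ dominates, so $1/2\le\mathfrak s(j)\le3/2$.

\subsection{Heights at the cusps}
On $X$ define
\[
\zeta:=-i(\tau-\tau'),\qquad Y:=\sqrt{yy'},\qquad b:=\log Y,\qquad \ell:=\log|\zeta|-b.
\]
We have $\Re\zeta=y+y'\ge2Y$. Hence $\ell>0$, and the principal power $\zeta^k$ is holomorphic. For a cusp $r=\gamma^{-1}\infty$ let $b_r:=b\circ\gamma$. Thus $b_\infty=b$, and for a reduced fraction $p/q$ with $q\ge1$,
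\begin{equation}\label{br}
b_{p/q}=b-\log|(q\tau-p)(q\tau'-p)|.
\end{equation}
The function $\log|\zeta|$ transforms by the same rule as $b$. So $\ell$ is $\Gamma$-invariant, and every $\ell+b_r$ is pluriharmonic. From \eqref{br} we get
\begin{equation}\label{twocusps}
b_\infty+b_{p/q}\le-2\log q .
\end{equation}
In particular, the sets $\{b_r>0\}$ are pairwise disjoint. On a compact subset of $X$, only finitely many $b_r$ exceed any given real number. Therefore
\[
b^*:=\max_{r\in\Q\cup\{\infty\}}b_r
\]
is a continuous $\Gamma$-invariant function.

We give $X$ the complete invariant K\"ahler metric
\[
\omega:=2i\partial\dbar\ell=\frac{i\,d\tau\wedge d\overline\tau}{4y^2}+\frac{i\,d\tau'\wedge d\overline{\tau'}}{4y'^2}.
\]
Its Ricci form is $-2\omega$, and its volume form $dV$ is a constant times $Y^{-4}dx\,dx'dy\,dy'$. The gradients of $b$ and $\log|\zeta|$ are bounded, so $\ell$ and $b^*$ are Lipschitz. We also record that
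\begin{equation}\label{integrals}
\int_\R e^{-2\ell}\,dx=\frac{\pi yy'}{y+y'}\le\frac{\pi Y}2,\qquad\qquad \int_{\Gamma_\infty\bs\{b\ge0\}}e^{-2\ell}\,dV<\infty.
\end{equation}
Indeed, after the substitution $y=Ys$, $y'=Y/s$, the second integral is a constant times $\int_1^\infty Y^{-2}dY\int_0^\infty(1+s^2)^{-1}ds$.

\subsection{The $\dbar$-equation}
We use the following case of Th\'eor\`eme 5.1 of \cite{De}, applied to the anticanonical bundle. Let $(M,\omega)$ be a complete K\"ahler manifold, and let $\Psi$ be a continuous function with $i\partial\dbar\Psi+\mathrm{Ric}(\omega)\ge\omega$ as currents. If $g$ is a $\dbar$-closed $(0,1)$-form with $\int_M|g|^2e^{-\Psi}dV<\infty$, then $g=\dbar R$ for a function $R$ with $\int_M|R|^2e^{-\Psi}dV\le\int_M|g|^2e^{-\Psi}dV$.

Take for $M$ the quotient of $X$ by a torsion-free normal subgroup of finite index in $\Gamma$, and average the solution over the finite quotient group. This yields the next statement.

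\begin{proposition}\label{dbar}
Let $\Psi$ be continuous and $\Gamma$-invariant on $X$, with $\Psi-6\ell$ psh. Let $G$ be smooth and $\Gamma$-invariant. If the right-hand side below is finite, then there is a smooth $\Gamma$-invariant $R$ such that $R-G$ is holomorphic and
\[
\int_{\Gamma\bs X}|R|^2e^{-\Psi}dV\le\int_{\Gamma\bs X}|\dbar G|^2e^{-\Psi}dV.
\]
\end{proposition}

\section{Barriers}\label{sec:barrier}

Given $Y_0>1$, put $\beta:=\log Y_0$ and $\beta_*:=\beta-\log2$, and define
\[
\lambda(t):=\begin{cases}t-2e^{t-\beta}+2-2\beta&\text{if }t\ge\beta_*,\\ 1-\log2-\beta&\text{if }t\le\beta_*.\end{cases}
\]
This function is continuously differentiable and non-increasing. It satisfies $\lambda(t)\le-t$, with equality at $t=\beta$.

\begin{definition}\label{barrier}
A \emph{barrier of height $Y_0$} is a continuous $\Gamma$-invariant function $v\colon X\to\R$ such that
\begin{enumerate}[leftmargin=*]
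\item $\ell+v$ is psh;
\item $v\le-b^*$ everywhere;
\item $v=\lambda(b)$ on $\{b\ge\beta\}$.
\end{enumerate}
\end{definition}

In Section \ref{sec:complete}, condition (2) keeps the correction smaller than Siegel's density, and condition (3) keeps it out of the gap. We first treat a single cusp.

\begin{lemma}\label{onecusp}
For every cusp $r$, the function $\ell+\lambda(b_r)$ is psh on $X$.
\end{lemma}

\begin{proof}
We may take $r=\infty$. The function is then $\log|\zeta|+f(Y)$ with $f(Y):=\lambda(\log Y)-\log Y$. Since $f'(Y)=-1/\min(Y,Y_0/2)$, the function $f$ is convex and decreasing. As $Y$ is concave in $(y,y')$, it follows that $f(Y)$ is convex in $(y,y')$, hence psh.
\end{proof}

For $Y_0>2$ the sets $\{b_r\ge\beta_*\}$ are disjoint, and $\lambda(b^*)$ is already a barrier. This gives every slope below $1/(4\pi)$. For $Y_0<2$ these sets overlap, and $\ell+\lambda(b^*)$ fails to be psh on the overlaps. We cover the overlaps by a second function.

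For the rest of this section let
\[
Y_0:=1.89,\qquad a:=1.63,\qquad\alpha:=1.9 .
\]
Write $\arg\tau=\vartheta$ and $\arg\tau'=-\vartheta'$ with $\vartheta,\vartheta'\in(0,\pi)$. Then $\tau\tau'\notin(-\infty,0]$, so its principal square root is holomorphic on $X$. Set
\[
\psi:=\frac{b_\infty+b_0}2+a-\frac\alpha2\Re\left(\sqrt{\tau\tau'}+\frac1{\sqrt{\tau\tau'}}\right).
\]
The function $\ell+\psi$ is pluriharmonic.

\begin{lemma}\label{edge}
The following hold.
\begin{enumerate}[leftmargin=*]
\item We have $\psi\le-b^*-1/200$ on all of $X$.
\item If $b_\infty\ge\beta_*$ and $b_0\ge\beta_*$, then $\psi>\lambda(\beta_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
d:=\frac12\log|\tau\tau'|,\qquad t:=\cos\frac{\vartheta-\vartheta'}2\in(0,1],\qquad m:=\frac12\log(\sin\vartheta\sin\vartheta').
\]
Then $b_\infty=m+d$, $b_0=m-d$, and
\begin{equation}\label{psi}
\psi=m+a-\alpha t\cosh d .
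\end{equation}
Moreover $m\le\log t$, because $2\sin\vartheta\sin\vartheta'\le1+\cos(\vartheta-\vartheta')=2t^2$.

(1) We begin with the cusps $0$ and $\infty$. Maximizing first over $t>0$, and then over $d$, where the maximum is at $\tanh|d|=1/2$, we find
\begin{align*}
\psi+\max(b_0,b_\infty)&\le a+|d|+2\log t-\alpha t\cosh d\\
&\le a-2+2\log\frac2\alpha+|d|-2\log\cosh d\\
&\le a-2-2\log\alpha+\frac32\log3=-0.0057\ldots.
\end{align*}

Now let $r=p/q$ with $p,q\ge1$. We have
\[
|q\tau-p|^2=(q|\tau|-p)^2+4pq|\tau|\sin^2\frac\vartheta2\ge4|\tau|\sin^2\frac\vartheta2,
\]
and likewise for $\tau'$. Since $y=|\tau|\sin\vartheta$, it follows that
\[
e^{m+b_r}=\frac{y}{|\tau|^{1/2}|q\tau-p|}\cdot\frac{y'}{|\tau'|^{1/2}|q\tau'-p|}\le\cos\frac\vartheta2\cos\frac{\vartheta'}2\le t.
\]
For $p\le-1$ the same argument gives $e^{m+b_r}\le\sin(\vartheta/2)\sin(\vartheta'/2)\le t$. In both cases
\[
\psi+b_r\le a+\log t-\alpha t\le a-1-\log\alpha=-0.0118\ldots.
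\]

(2) The hypothesis says that $m\ge\beta_*+|d|$. As $m\le0$, it implies $|d|\le-\beta_*<0.06$, and hence $\alpha(\cosh d-1)\le|d|$. By \eqref{psi} we get $\psi\ge\beta_*+a-\alpha$. Finally,
\[
\beta_*+a-\alpha-\lambda(\beta_*)=2\log1.89-1.27=0.0031\ldots>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Let $\psi^*:=\sup_{\gamma\in\Gamma}\psi\circ\gamma$. By \eqref{psi},
\[
\psi\circ\gamma\le a+\frac12\left(b_{\gamma^{-1}\infty}+b_{\gamma^{-1}0}\right).
\]
On a compact set, therefore, only finitely many $\psi\circ\gamma$ exceed a given real number. So $\psi^*$ is locally a finite maximum, and $\ell+\psi^*$ is continuous and psh. Define
\[
v:=\begin{cases}\max(\lambda(b^*),\psi^*)&\text{if }b^*<\beta,\\ \lambda(b^*)&\text{if }b^*\ge\beta.\end{cases}
\]
By Lemma \ref{edge}(1) and $\lambda(\beta)=-\beta$, we have $v=\lambda(b^*)$ on a neighborhood of $\{b^*\ge\beta\}$. Thus $v$ is continuous. It is $\Gamma$-invariant and satisfies (2) and (3) of Definition \ref{barrier}. It remains to check (1) near each point of $X$.

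Suppose first that at most one cusp has $b_r\ge\beta_*$ at the point. As $\lambda$ is constant below $\beta_*$, we have $\lambda(b^*)=\lambda(b_r)$ nearby, for a single $r$. So $v$ locally equals $\lambda(b_r)$ or $\max(\lambda(b_r),\psi^*)$, and Lemma \ref{onecusp} applies.

Suppose next that two distinct cusps have $b_r\ge\beta_*$. By invariance we may take them to be $\infty$ and $p/q$. Since $\beta_*>-\log2$, inequality \eqref{twocusps} forces $q=1$, and after a translation $p=0$. Lemma \ref{edge}(2) gives $\psi^*>\lambda(\beta_*)\ge\lambda(b^*)$. Also $b^*\le-\beta_*<\beta$, because $b_r+b_{r'}\le0$ for any two distinct cusps. Hence $v=\psi^*$ near the point, and $\ell+v$ is psh there.
\end{proof}

\section{Restoring modularity}\label{sec:complete}

In this section we prove Theorem \ref{criterion}. Fix a barrier $v$ of height $Y_0=e^\beta$ and a number $0<\kappa<1/(2\pi Y_0)$. Choose $\sigma$ with $\max(1/2,\,2\pi\kappa Y_0)<\sigma<1$, and put
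\[
\delta:=\left(\sigma e^{1-\sigma}\right)^2<1,\qquad K:=k-6 .
\]
Fix also a smooth function $\chi_0\colon\R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. We assume that $k$ is large in terms of these data. We write $A\preccurlyeq B$ if $A\le k^CB$ with a constant $C$ that depends only on them.

\subsection{The part to be deleted}
Let $\chi(h,h'):=\chi_0(h+h'-\kappa c)$ and
\[
P(\tau,\tau'):=\int_\calS\chi(h,h')\rho(h,h')\,e(h\tau-h'\tau').
\]
This function is holomorphic and $\Gamma_\infty$-invariant.

\begin{lemma}\label{Pbound}
For $b\ge\beta$ we have $|\zeta^kP|\preccurlyeq\delta^k\exp\left((k-4)\ell-k\beta-b\right)$.
\end{lemma}

\begin{proof}
Only $O(k)$ spins $j$ contribute, each through an interval of length $O(k)$. On the line $h'=h-j$ we have $e(h\tau-h'\tau')=e(j\tau')e^{-2\pi h\zeta}$. On this line $\chi\rho$ is a compactly supported $C^4$-function of $h$. Its fourth derivative has absolute value $\preccurlyeq(2\pi)^{2k}\Gamma(k)^{-2}(hh')^{k-5}$, and on its support
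\[
t:=\sqrt{hh'}\le\kappa k+\frac12\le t_1:=\frac{\sigma k}{2\pi Y_0}.
\]
We integrate by parts four times, and use $hy+h'y'\ge2tY$ and $|\zeta|=e^\ell Y$. This gives
\[
|\zeta^kP|\preccurlyeq\frac{(2\pi)^{2k}}{\Gamma(k)^2}\,e^{(k-4)\ell-b}\max_{0\le t\le t_1}H(t,Y),\qquad H(t,Y):=t^{2k-10}\,Y^{k-3}e^{-4\pi tY}.
\]

We claim that $H(t,Y)\le H(t_1,Y_0)$ for $t\le t_1$ and $Y\ge Y_0$. Note that $4\pi t_1Y_0=2\sigma k$ lies between $k-3$ and $2k-10$. Write
\[
H(t,Y)=Y^{7-k}\cdot(tY)^{2k-10}e^{-4\pi tY}=t^{k-7}\cdot(tY)^{k-3}e^{-4\pi tY}.
\]
The function $s^ne^{-4\pi s}$ increases up to $s=n/(4\pi)$ and decreases afterwards. So the first expression proves the claim if $tY\le t_1Y_0$, and the second proves it if $tY\ge t_1Y_0$.

By Stirling's formula, $(2\pi)^{2k}\Gamma(k)^{-2}H(t_1,Y_0)\preccurlyeq\delta^kY_0^{-k}$, and the lemma follows.
\end{proof}

\subsection{A holomorphic invariant function}
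Let $\eta:=1-\chi_0(k(b-\beta))$. It vanishes for $b\le\beta$ and equals $1$ for $b\ge\beta+1/k$. Put
\[
G:=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\left(\eta\,\zeta^kP\right)\circ\gamma,\qquad\qquad\Psi:=2K(\ell+v)+6\ell=2(k-3)\ell+2Kv .
\]
The summands of $G$ have disjoint supports because $\beta>0$. So $G$ is smooth and $\Gamma$-invariant, and $\dbar G$ is supported on the translates of $\{\beta\le b\le\beta+1/k\}$. On that set we have $|\dbar\eta|=O(k)$ and $v=\lambda(b)=-\beta+O(1/k)$. Lemma \ref{Pbound} therefore gives
\[
|\dbar G|^2e^{-\Psi}\preccurlyeq\delta^{2k}e^{-2\ell}.
\]
By \eqref{integrals} and Proposition \ref{dbar}, there is a $\Gamma$-invariant $R$ such that $F:=R-G$ is holomorphic and
\begin{equation}\label{RL2}
\int_{\Gamma\bs X}|R|^2e^{-\Psi}dV\preccurlyeq\delta^{2k}.
\end{equation}
Set $W:=\zeta^{-k}F$ and $b^\flat:=\min(b^*,\beta)$.

\begin{lemma}\label{Wbound}
On all of $X$ we have $|W|\preccurlyeq\delta^k\exp\left(-2\ell-kb-Kb^\flat\right)$.
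\end{lemma}

\begin{proof}
Let
\[
\Psi_0:=2(k-3)\ell-2Kb^\flat-(b^*-b^\flat).
\]
Since $v\le-b^*$, we have $\Psi\le\Psi_0$. So \eqref{RL2} remains true with $\Psi_0$ in place of $\Psi$. On $\{b\ge\beta\}$, Lemma \ref{Pbound} gives $|G|^2e^{-\Psi_0}\preccurlyeq\delta^{2k}e^{-2\ell}$. Together with \eqref{integrals}, this shows that
\[
\int_{\Gamma\bs X}|F|^2e^{-\Psi_0}dV\preccurlyeq\delta^{2k}.
\]

Consider the polydisc with center $(\tau,\tau')$ and Euclidean radii $y/k$ and $y'/k$. Its volume is $\asymp k^{-4}$. The function $\Psi_0$ varies by $O(1)$ on it, since $\ell$ and $b^*$ are Lipschitz. The multiplicity of its projection to $\Gamma\bs X$ is at most the number of $\gamma\in\Gamma$ that move $\tau$ by hyperbolic distance at most $1$. Moving $\tau$ to the standard fundamental domain shows that this number is $O(\max_\gamma\Im\gamma\tau)$, and
\[
\max_\gamma\Im\gamma\tau\le\max_\gamma|\zeta\circ\gamma|=e^{\ell+b^*}.
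\]
The mean value inequality for $|F|^2$ now yields
\[
|F|^2\preccurlyeq\delta^{2k}e^{\Psi_0+\ell+b^*}=\delta^{2k}\exp\left((2k-5)\ell-2Kb^\flat+b^\flat\right).
\]
Since $\ell>0$, $b^\flat\le\beta$, and $|\zeta|^k=e^{k\ell+kb}$, the lemma follows.
\end{proof}

\subsection{The Fourier transform of $W$}
For fixed $y$ and $y'$, we view $W$ as a function of $(x,x')$ on the group $\R^2/\Z(1,1)$, whose dual group is $\calS$. For $(h,h')\in\calS$ put
\begin{equation}\label{wdef}
w(h,h'):=\int_0^1\int_\R W(\tau,\tau')\,e(-h\tau+h'\tau')\,dx\,dx'.
\end{equation}
We have $b^\flat\ge\min(b,\beta)$. So Lemma \ref{Wbound} gives $W=O(|\zeta|^{-2})$, locally uniformly in $(y,y')$, and the integral converges absolutely. By Cauchy's theorem, the inner integral does not depend on $y$. It is holomorphic and $1$-periodic in $\tau'$, so $w$ does not depend on $y'$ either. Let
\[
h_0:=\frac K{2\pi Y_0},\qquad\Omega:=\left\{(h,h')\in\calS:\ h>0,\ h'>0,\ \sqrt{hh'}\ge h_0\right\}.
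\]

\begin{proposition}\label{coeff}
We have $|w|\preccurlyeq\delta^k\rho$ on $\Omega$, and $w=-\chi\rho$ almost everywhere on $\calS\setminus\Omega$.
\end{proposition}

\begin{proof}
Let $(h,h')\in\Omega$. In \eqref{wdef} take $y:=K/(2\pi h)$ and $y':=K/(2\pi h')$. Then $Y=K/(2\pi\sqrt{hh'})\le Y_0$, so $b^\flat\ge b$ for all $x$ and $x'$. By Lemma \ref{Wbound} and \eqref{integrals},
\[
|w(h,h')|\preccurlyeq\delta^ke^{2K}Y^{1-k-K}\preccurlyeq\delta^ke^{2K}Y^{2-2k}=\delta^ke^{2K}\left(\frac{2\pi}K\right)^{2k-2}(hh')^{k-1}.
\]
By Stirling's formula and \eqref{rho}, this is $\preccurlyeq\delta^k\rho(h,h')$.

For the second claim we work on $\{Y\ge2Y_0\}$. Its quotient by $\Gamma_\infty$ embeds in $\Gamma\bs X$. There we have $R=\zeta^k(W+P)$ and $v=\lambda(b)$, so
\[
|R|^2e^{-\Psi}=|W+P|^2\exp\left(6\ell+12b+8\pi h_0Y-4K(1-\beta)\right).
\]
As $e^{6\ell+12b}Y^{-4}\ge1$, the finiteness of \eqref{RL2} implies
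\[
\iint_{Y\ge2Y_0}e^{8\pi h_0Y}\int_0^1\int_\R|W+P|^2\,dx\,dx'\,dy\,dy'<\infty .
\]
By the theorems of Plancherel and Tonelli, this says that $\int_\calS|w+\chi\rho|^2I<\infty$, where
\[
I(h,h'):=\iint_{Y\ge2Y_0}\exp\left(4\pi\left(2h_0\sqrt{yy'}-hy-h'y'\right)\right)dy\,dy'.
\]
If $(h,h')\notin\Omega$, then $hs+h'/s<2h_0$ for $s$ in some non-empty open subinterval of $(0,\infty)$. The exponent is then positive on an open cone, and $I(h,h')=\infty$. Hence $w+\chi\rho=0$ almost everywhere outside $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Both $w$ and $\chi\rho$ are continuous and $\calS\setminus\Omega$ is open, so $w=-\chi\rho$ at every point outside $\Omega$. On $\Omega$ we have $h+h'\ge2h_0>\kappa c+1$, because $\kappa<1/(2\pi Y_0)$ and $k$ is large. There $|w|\le e^{-\varepsilon c}\rho$ for a fixed $\varepsilon>0$.

It follows that $\mu:=\rho+w$ satisfies $0\le\mu\le2\rho$ and vanishes for $h+h'\le\kappa c$. It also satisfies $|\mu-\rho|\le e^{-\varepsilon c}\rho$ for $h+h'\ge\kappa c+1$.

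Since $|w|\le\rho$, Fourier inversion applies and gives $W=\int_\calS w(h,h')\,e(h\tau-h'\tau')$. For $\tau'=\overline\tau$ we have $\zeta=2y$. The function \eqref{moddens} is therefore
\[
\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\Im(\gamma\tau)^k+2^{-k}F(\tau,\overline\tau),
\]
which is $\Gamma$-invariant.
\end{proof}

\section{Application: The spinning bootstrap}\label{sec:app}

The passage from a modular density to a lower bound for $\Delta_{\spin}(c)$ is the usual weak duality.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu$ be as in Theorem \ref{main}. For $h,h'\ge0$, let $\nu_{h,h'}$ be the $O(c)\times O(c)$-invariant probability measure on $\{|u|^2=2h,\ |u'|^2=2h'\}$. Then
\[
\nu:=\nu_{0,0}+\int_\calS\mu(h,h')\,\nu_{h,h'}
\]
is a positive tempered measure on $\R^c\times\R^c$. We show that $\widehat\nu=\nu$.

For $(\tau,\tau')\in X$, the Gaussian $g_{\tau,\tau'}(u,u'):=e^{\pi i(\tau|u|^2-\tau'|u'|^2)}$ has Fourier transform
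\[
\widehat g_{\tau,\tau'}=(\tau/i)^{-k}(i\tau')^{-k}g_{-1/\tau,-1/\tau'}.
\]
The invariance of \eqref{moddens} under $\tau\mapsto-1/\tau$ says that $\nu-\widehat\nu$ annihilates $g_{\tau,\overline\tau}$. By analytic continuation it annihilates every $g_{\tau,\tau'}$. Differentiating at $(i,-i)$, we see that it annihilates $e^{-\pi(|u|^2+|u'|^2)}$ times any polynomial in $|u|^2$ and $|u'|^2$. Being $O(c)\times O(c)$-invariant, it annihilates all Hermite functions, and so it is zero.

Now suppose that $f$ satisfies \eqref{aux} with some $g\le c/11.9$. Then $\int f\,d\nu=\int\widehat f\,d\nu=-\int f\,d\nu$, so $\int f\,d\nu=0$. On the other hand, $f\ge0$ on the support of $\nu$, so $\int f\,d\nu\ge f(0,0)>0$. This contradiction proves the corollary.
\end{proof}

\end{document}
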